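\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[A short proof of an intrinsic non-triviality theorem]{A short proof of Nikkuni's intrinsic non-triviality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Join two graphs in the Petersen family by three disjoint edges. Nikkuni proved that, however the resulting graph is embedded in the $3$-sphere, it contains a non-splittable $3$-component link or an irreducible spatial handcuff graph whose two loops form a split link. We give a short proof which replaces the Conway polynomial and the theory of Delta moves by one homomorphism onto the infinite dihedral group.
\end{abstract}

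\maketitle

\section{Introduction}

All spaces and embeddings in this paper are piecewise linear. A {\it spatial embedding} of a finite graph is an embedding of it into ${\mathbb S}^{3}$, and we identify each subgraph with its image. A link is {\it split} if some $2$-sphere in its complement has components of the link on both sides, and {\it non-splittable} otherwise. A {\it spatial handcuff graph} $H=J\cup e\cup K$ consists of two disjoint knots $J,K$ and an arc $e$ from $J$ to $K$ whose interior misses them. We call $J\cup K$ its {\it constituent link}. It is {\it reducible} if some $2$-sphere meets $H$ transversely in exactly one point, and {\it irreducible} otherwise.

By the work of Conway-Gordon \cite{CG} and Sachs \cite{Sachs}, a non-splittable link appears in each spatial embedding of $K_{6}$. The same holds for all seven graphs of the {\it Petersen family}, which arise from $K_{6}$ by $\nabla$-$Y$ and $Y$-$\nabla$ exchanges. For $P$ and $P'$ in this family, write $P*_{n}P'$ for any graph obtained from their disjoint union by adding $n$ mutually disjoint edges, each joining $P$ to $P'$. Foisy \cite{Foisy} found a non-trivial knot or a non-splittable $3$-component link in each spatial embedding of $P*_{4}P'$. For three edges, Nikkuni \cite[Theorem 1.2]{N09} obtained the following.

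\begin{Theorem}\label{main}
For any $P$ and $P'$ in the Petersen family, each spatial embedding of $P*_{3}P'$ contains a non-splittable $3$-component link or an irreducible spatial handcuff graph with split constituent link.
\end{Theorem}

The proof in \cite{N09}, the only earlier one we know, reduces the problem to a chain of four cycles. The chain contains four handcuff graphs with a common constituent link, and one of them has to be shown irreducible. For this Nikkuni takes an invariant built from the Conway polynomial \cite{N08} and proves that its alternating sum over the four graphs is unchanged by Delta moves, using Okada's theorem \cite{Okada} and a refinement of it. He then brings the chain to a normal form by the classification up to Delta moves \cite{SSY}, and evaluates the sum by a skein computation.

We keep the reduction to the chain and the idea of comparing its four handcuff graphs, and replace everything after that. The group of the common constituent link acts on ${\mathbb Z}$, with meridians acting as reflections. The four handcuff graphs give integers $p_{1}\neq p_{2}$ and $q_{1}\neq q_{2}$, and reducibility of all four would force $|p_{i}-q_{j}|=1$ for all $i,j$. This cannot happen on a line. The only topological tools are van Kampen's theorem, linking numbers, and the fact that a knot group has cyclic abelianization. Unlike Nikkuni's formula, our argument needs two linking numbers to be odd rather than merely non-zero, but the Petersen family supplies odd ones.

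The tools themselves are classical. Sending meridians to reflections is Fox coloring \cite{Fox}; see \cite{IIMS} for a recent study of surjections from link groups onto the infinite dihedral group. Fundamental groups have also long been used to show that spatial graphs do not decompose, see for example \cite{Suzuki}.

Section 2 gives a test for irreducibility of spatial handcuff graphs, and Section 3 applies it to prove Theorem \ref{main}.

\section{A test for irreducibility of spatial handcuff graphs}

For $p\in{\mathbb Z}$, let $r_{p}(x)=2p-x$ be the reflection of ${\mathbb Z}$ at $p$. The {\it infinite dihedral group} $D=\langle r_{0},r_{1}\rangle$ consists of these reflections and the translations by even integers. Its elements preserve parity, and $wr_{p}w^{-1}=r_{w(p)}$ for $w\in D$.

Let $J\cup K$ be an oriented $2$-component link, and $G=\pi_{1}({\mathbb S}^{3}\setminus(J\cup K),o)$. Let $x$ be an arc from $o$ to $J$ which meets the link only at its end. The {\it meridian along $x$} is the element of $G$ that follows $x$ almost to its end, circles $J$ once, and returns along $x$. The same definition applies to $K$.

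If a $2$-sphere through $o$ separates $J$ from $K$, then van Kampen's theorem gives
\begin{equation}\label{free}
G=A*B,
\end{equation}
where $A$ and $B$ are the groups of the complements of $J$ and $K$ in the two balls bounded by the sphere. These are knot groups, so each has abelianization ${\mathbb Z}$. We use \eqref{free} once to construct a homomorphism, and once more, for a possibly different sphere, to detect irreducibility.

\begin{Lemma}\label{rep}
If $J\cup K$ is split, there is a surjective homomorphism $\varphi\colon G\to D$ with the following properties.
\begin{enumerate}
\item Meridians of $J$ map to reflections at even integers, and meridians of $K$ map to reflections at odd integers.
\item If $\lk(g,K)$ is odd, then $\varphi(g)$ fixes no even integer. If $\lk(g,J)$ is odd, then $\varphi(g)$ fixes no odd integer.
\end{enumerate}
\end{Lemma}

\begin{proof}
The statement does not depend on the base point, so put $o$ on a splitting sphere. Using \eqref{free}, define
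\[
\varphi(a)=r_{0}^{\lk(a,J)}\quad(a\in A),\qquad
\varphi(b)=r_{1}^{\lk(b,K)}\quad(b\in B).
\]
This is surjective. Every meridian of $J$ is conjugate to one in $A$, so it maps to a conjugate of $r_{0}$. Likewise every meridian of $K$ maps to a conjugate of $r_{1}$. This proves (1).

Since $\lk(\,\cdot\,,K)$ vanishes on $A$, the element $\varphi(g)$ is a word in $r_{0},r_{1}$ in which the number of letters $r_{1}$ has the parity of $\lk(g,K)$. For even $x$ we have $r_{0}(x)\equiv x$ and $r_{1}(x)\equiv x+2\pmod 4$. So if $\lk(g,K)$ is odd, then $\varphi(g)$ changes every even integer by $2$ modulo $4$. For odd integers the roles of $r_{0}$ and $r_{1}$, and of $J$ and $K$, are exchanged. This proves (2).
\end{proof}

\begin{Lemma}\label{test}
Let $H=J\cup e\cup K$ be a spatial handcuff graph and $o$ an interior point of $e$. Let $\mu,\nu\in G$ be the meridians of $J,K$ along the two halves of $e$. Suppose that a surjective homomorphism $\varphi\colon G\to D$ satisfies $\varphi(\mu)=r_{p}$ and $\varphi(\nu)=r_{q}$. If $H$ is reducible, then $|p-q|=1$.
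\end{Lemma}

\begin{proof}
Let $S$ be a $2$-sphere meeting $H$ transversely in one point. A closed curve cannot cross $S$ just once, so the point is interior to $e$, and $S$ separates $J$ from $K$. Moving the base point along $e$ carries $\mu,\nu$ to the meridians along the two new halves of $e$, so we may assume that $S\cap H=\{o\}$. Then the splitting \eqref{free} given by $S$ has $\mu\in A$ and $\nu\in B$.

Any subgroup of $D$ which properly contains $\{1,r_{p}\}$ is generated by $r_{p}$ and a non-trivial translation. It is therefore infinite dihedral, with abelianization ${\mathbb Z}_{2}\oplus{\mathbb Z}_{2}$. But $\varphi(A)$ has cyclic abelianization, because $A$ does. Hence $\varphi(A)=\{1,r_{p}\}$, and in the same way $\varphi(B)=\{1,r_{q}\}$.

Thus $r_{p}$ and $r_{q}$ generate $D$. The translations in the group they generate are the powers of $r_{p}r_{q}$, which is the translation by $2(p-q)$. Since $D$ contains the translation by $2$, we get $|p-q|=1$.
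\end{proof}

\section{Proof of Theorem \ref{main}}

We first treat a chain of four knots
\[
J\ \overset{e_{1}}{\text{------}}\ C\ \overset{e_{2}}{\text{------}}\ C'\ \overset{e_{3}}{\text{------}}\ K.
\]
Here the knots $J,C,C',K$ are mutually disjoint, and $e_{1},e_{2},e_{3}$ are mutually disjoint arcs which join them as shown and meet them only at their ends.

\begin{Lemma}\label{chain}
Suppose that $J\cup K$ is split and that $\lk(C,K)$ and $\lk(C',J)$ are odd. Then the chain contains an irreducible spatial handcuff graph with constituent link $J\cup K$.
\end{Lemma}

\begin{proof}
Take $o$ in the interior of $e_{2}$, and take $\varphi$ from Lemma \ref{rep}. The chain contains two arcs $x_{1},x_{2}$ from $o$ to $J$, one for each way around $C$. It also contains two arcs $y_{1},y_{2}$ from $o$ to $K$, one for each way around $C'$. Let $\mu_{i}$ and $\nu_{j}$ be the meridians along $x_{i}$ and $y_{j}$. By Lemma \ref{rep} (1),
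\[
\varphi(\mu_{i})=r_{p_{i}},\qquad \varphi(\nu_{j})=r_{q_{j}},
\]
with $p_{i}$ even and $q_{j}$ odd.

We have $\mu_{2}=g\mu_{1}g^{-1}$, where the loop $g$ runs from $o$ along $e_{2}$ to $C$, once around $C$, and back. So $p_{2}=\varphi(g)(p_{1})$. As $\lk(g,K)=\pm\lk(C,K)$ is odd, Lemma \ref{rep} (2) gives $p_{1}\neq p_{2}$. The same argument with $C'$ gives $q_{1}\neq q_{2}$.

Suppose that the four handcuff graphs $H_{ij}=J\cup(x_{i}\cup y_{j})\cup K$ are all reducible. Then $|p_{i}-q_{j}|=1$ for all $i,j$ by Lemma \ref{test}. As $p_{1}\neq p_{2}$, both $q_{1}$ and $q_{2}$ must be the midpoint of $p_{1}$ and $p_{2}$. This contradicts $q_{1}\neq q_{2}$.
\end{proof}

It remains to find such a chain. We follow the reduction in \cite{N09}, which rests on two standard facts about a graph $P$ in the Petersen family.
\begin{enumerate}
\item[(a)] Each spatial embedding of $P$ contains two disjoint cycles with odd linking number (\cite{CG}, \cite{Sachs}, \cite{TY}; see also \cite[Theorem 1.1]{HN}).
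\item[(b)] Any two disjoint cycles of $P$ together contain all its vertices. This is seen by inspecting the seven graphs (\cite[Observation 1]{OD}; see also \cite[\S 2]{HN}).
\end{enumerate}
Case 1 below is Bowlin-Foisy's lemma \cite[Lemma 3]{BF}, whose short proof we include.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a spatial embedding of $P*_{3}P'$ with no non-splittable $3$-component link. Then
\begin{itemize}
\item[$(*)$] there are no mutually disjoint cycles $X,Y,Z$ such that $X\cup Y$ and $Y\cup Z$ are both non-splittable.
\end{itemize}
Indeed, any $2$-sphere missing such a link $X\cup Y\cup Z$ would have $X$ and $Z$ on the same side as $Y$.

By (a), choose disjoint cycles $\gamma_{1},\gamma_{2}$ of $P$ and disjoint cycles $\gamma'_{1},\gamma'_{2}$ of $P'$ such that $\lk(\gamma_{1},\gamma_{2})$ and $\lk(\gamma'_{1},\gamma'_{2})$ are odd. Since $\gamma_{1}\cup\gamma_{2}$ is non-splittable, $(*)$ shows that every link $\gamma_{k}\cup\gamma'_{l}$ is split. By (b), each of the three added edges $e_{1},e_{2},e_{3}$ joins some $\gamma_{k}$ to some $\gamma'_{l}$.

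\smallskip
\noindent{\it Case 1: two of the edges join the same pair of cycles.} Say $e_{1}$ and $e_{2}$ both join $\gamma_{1}$ to $\gamma'_{1}$. Their ends cut each of $\gamma_{1}$ and $\gamma'_{1}$ into two arcs. Choosing one arc from each and adding $e_{1}\cup e_{2}$ gives four cycles $Y$. Consider the pair
\[
\bigl(\lk(Y,\gamma_{2}),\ \lk(Y,\gamma'_{2})\bigr)\pmod 2.
\]
Switching the arc of $\gamma_{1}$ adds $\gamma_{1}$ to $Y$ modulo $2$, and so changes the pair by $(1,0)$. Switching the arc of $\gamma'_{1}$ changes it by $(0,1)$. Hence some $Y$ gives $(1,1)$, contradicting $(*)$.

\smallskip
\noindent{\it Case 2: the three edges join three different pairs.} After renumbering, we have the chain
\[
\gamma'_{1}\ \overset{e_{1}}{\text{------}}\ \gamma_{1}\ \overset{e_{2}}{\text{------}}\ \gamma'_{2}\ \overset{e_{3}}{\text{------}}\ \gamma_{2}.
\]
The link $\gamma'_{1}\cup\gamma_{2}$ is split, and $\lk(\gamma_{1},\gamma_{2})$ and $\lk(\gamma'_{2},\gamma'_{1})$ are odd. Lemma \ref{chain} now gives the required handcuff graph.
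\end{proof}

\begin{Example}
Let $J\cup K$ be the trivial link, joined by a straight arc through $o$. Then $G$ is free on the meridians $a,b$ along the two halves of this arc, and we may take $\varphi(a)=r_{0}$ and $\varphi(b)=r_{1}$. Form a chain in which $x_{1}\cup y_{1}$ is the straight arc, $x_{2}$ makes one detour around $K$, and $y_{2}$ makes one detour around $J$, so that $\mu_{2}=bab^{-1}$ and $\nu_{2}=aba^{-1}$. Then $(p_{1},p_{2})=(0,2)$ and $(q_{1},q_{2})=(1,-1)$. Three of the distances $|p_{i}-q_{j}|$ equal $1$, while $|p_{2}-q_{2}|=3$. So $H_{22}$ is irreducible, although its constituent link is trivial.
\end{Example}

\end{document}
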